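\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\begin{document}

\title{ON CLOCKS, LIGHT CONES AND THE ONSET OF THE PIONEER ANOMALY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Feldman and Anderson proposed that the theory of inertial centers reproduces the Pioneer anomaly and its onset at Saturn through a direction-dependent clock acceleration, whose sign they could fix only by convention. We remove the convention by computing the two-way Doppler observable exactly. The clock acceleration is the Hubble constant $H$ times the radial velocity of the ground station in units of $c$. It is independent of the spacecraft and gives no onset. We then prove a nonperturbative bound on the Doppler residual produced by any clock law together with any small, time-dependent and anisotropic deformation of the light cones. The bound allows general trajectories and the static field of the Sun. One of its two leading coefficients is optimal and the other is within 1.5\% of optimal. A mechanism of this kind that evolves at the Hubble rate gives at most 0.14\% of the drift reported for Pioneer 10 and, in six-month averages, less than 6\% of the onset reported for Pioneer 11. Reproducing the drift requires a rate above $750H$.
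\end{abstract}

\ccode{PACS numbers: 95.10.Jk, 06.30.Ft, 98.80.-k}

\section{Introduction}

The Doppler residuals of Pioneer 10 and 11 recorded by the Deep Space Network (DSN) drift toward the blue, as if each spacecraft had an extra sunward acceleration $a_P\approx8\times10^{-10}$ m s$^{-2}$.\cite{Anderson,Review} Early navigation solutions for Pioneer 11 suggest that the drift set in near Saturn.\cite{Nieto} Thermal recoil accounts for the drift within the uncertainties,\cite{Thermal} and the onset may reflect mismodeled solar radiation pressure.\cite{Extended} A universal force of this size conflicts with planetary motion.\cite{Iorio} Because $a_P$ is close to $cH$, however, several authors have sought a cause in clocks or light propagation that leaves the orbits alone.\cite{Ranada,Kopeikin} Feldman and Anderson\cite{FA} did so within the theory of inertial centers.\cite{Feldman} They obtained a clock acceleration
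\begin{equation}\label{FAresult}
a_t=\pm H\,|\hat{\mathbf k}\cdot\hat{\mathbf r}|,
\end{equation}
where $\hat{\mathbf k}$ is the line of sight and $\hat{\mathbf r}$ the Galactic radial direction. The angular factor supplied an onset. The sign depended on a convention, whose justification they left as an open problem.

The existing negative results concern particular geometries. Carrera and Giulini\cite{Carrera} showed that in Friedmann--Lema\^{i}tre and McVittie spacetimes the term $cH$ is suppressed by the spacecraft's $v/c$. Related conclusions appear in Refs.~\refcite{LPD} and \refcite{Lachieze}. These calculations use the clocks and light cones of general relativity, so they do not reach proposals that change either. Anderson et al.\cite{Anderson} fitted several phenomenological time distortions individually. Hasse and Perlick\cite{Hasse} gave a redshift formula for general Finsler spacetimes, whose evaluation requires solving for the ray.

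Our approach is to work only with the quantity that the station counts. This settles the problem left open in Ref.~\refcite{FA}, and the answer is negative: neither sign in (\ref{FAresult}) follows from the theory. We then extend the suppression found by Carrera and Giulini to arbitrary clocks and deformed light cones, in the form of an inequality that requires no ray to be solved for. To our knowledge this inequality, Eq.~(\ref{main}), is new. It excludes (\ref{FAresult}) as an explanation of the anomaly even if that formula is adopted as a postulate.

Section~2 treats stationary observers, moving observers and deformed light cones in turn, and then applies the results to the Pioneers. Section~3 concludes. The inequality is proved in the appendices.

\section{Results and Discussion}

We first fix the observable. A station emits at event 1, the spacecraft transponds coherently at event 2, and the signal is received at event 3. We divide out the fixed turnaround ratio. The number of cycles between two neighboring signals is the same at emission and reception, so
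\begin{equation}\label{obs}
D\equiv\frac{\nu_3}{\nu_1}=\frac{d\tau_1}{d\tau_3},
\end{equation}
where $\tau$ is the reading of the station clock. This description is standard.\cite{Moyer,Jaekel} If $D_0$ is the value computed by the DSN, the residual and the apparent sunward acceleration are
\begin{equation}\label{resid}
y=\ln\frac{D}{D_0},\qquad a=\frac c2\,\frac{dy}{dt}.
\end{equation}
A blueshift has $y>0$.

Ref.~\refcite{FA} defines $a_t$ by $y=2a_t(t_2-t_1)$ and identifies $ca_t$ with $a_P$. But $t_2-t_1$ is a light time of hours, whereas the reported anomaly is $y=2a_Pt/c$ with $t$ an elapsed time of years. The gap is bridged there by multiplying the ratios $D$ of successive round trips. The DSN count does not have this effect. In an interval of length $\Delta$ the station receives $\nu_1\int D\,d\tau$ cycles, so the counted residual is $\Delta^{-1}\int(D-D_0)\,d\tau$. This is an average, and it obeys any pointwise bound on $D-D_0$.

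The theory of inertial centers\cite{Feldman,FA} uses the flat metric
\begin{equation}\label{metric}
-d\chi^2=-H^2r^2dt^2+dr^2+r^2\cosh^2(Ht)\,d\Omega^2,
\end{equation}
where $H=\sqrt\Lambda$ and $r=0$ is the Galactic center. Light and free bodies follow its geodesics, while a clock records
\begin{equation}\label{clock}
d\tau=\frac{d\chi}{Hr}.
\end{equation}
The DSN value of $c$ is identified with $Hr$ at the Earth. Following Ref.~\refcite{FA}, we take $H=2.67\times10^{-18}$ s$^{-1}$.

\subsection{Stationary observer treatment}

Consider two observers at rest on one radial line, at radii $r_s<r_b$. By (\ref{clock}) their clocks read $t$. Radial light rays obey $H\,dt=|d\ln r|$, so every round trip lasts
\begin{equation}
t_3-t_1=\frac2H\ln\frac{r_b}{r_s}.
\end{equation}
Hence $D=1$ exactly. The range is constant, so $D_0=1$ as well. The residual therefore vanishes in the configuration for which (\ref{FAresult}) is largest.

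The origin of the two signs can now be identified. Put $q=|\hat{\mathbf k}\cdot\hat{\mathbf r}|>0$ and $\lambda=\ln(r_b/r_s)$. Section~2.1 of Ref.~\refcite{FA} relates the light time $t$ to a DSN light time $T$ through
\begin{equation}
\sinh\lambda=q\sinh(Ht),\qquad r_b-r_s=qcT.
\end{equation}
It then reads $a_t$ from $dT/dt$, holding either $r_s$ or $r_b$ fixed. Suppose that we hold $r_*=r_s^{1-\theta}r_b^{\theta}$ fixed instead. Then
\begin{equation}\label{family}
T=\frac{r_*}{qc}\Big(e^{(1-\theta)\lambda}-e^{-\theta\lambda}\Big).
\end{equation}
Since $\lambda=qHt+\mathcal O(H^3t^3)$, this gives
\begin{equation}
\frac{dT}{dt}=\frac{Hr_*}{c}\Big[1+(1-2\theta)\,qHt+\mathcal O(H^2t^2)\Big].
\end{equation}
The procedure thus returns $a_t=(1-2\theta)qH$. The two signs in (\ref{FAresult}) are the cases $\theta=0$ and $\theta=1$.

Ref.~\refcite{FA} tentatively prefers $\theta=0$ because $T$ and $t$ then both range over $(0,\infty)$. Every $\theta<1$ passes this test. Indeed, $dT/d\lambda$ is a positive multiple of $(1-\theta)e^\lambda+\theta\ge1$, and (\ref{family}) diverges as $\lambda\to\infty$. The test therefore admits every $a_t>-qH$, including zero and negative values.

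The freedom arises because $dT/dt$ compares light times between {\it different pairs of observers}. A Doppler measurement compares successive signals between the same pair, and $\theta$ does not enter it.

\subsection{Moving observers and arbitrary clocks}

As in Ref.~\refcite{FA}, let the bodies move as the DSN expects, and let light follow the null geodesics of the DSN metric. That metric may include the Sun and planets. Write $s$ for the general relativistic proper time of the station, and let its clock read
\begin{equation}\label{phi}
d\tau=e^{-\phi}ds,
\end{equation}
with $\phi$ any continuous function along the worldline. Given the reception event, the emission event is determined by the light cones and worldlines alone. Hence $D_0=ds_1/ds_3$, and (\ref{obs}) gives $D=e^{\phi_3-\phi_1}D_0$. At a given reception event we therefore have, exactly,
\begin{equation}\label{cob}
y=\phi_3-\phi_1 .
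\end{equation}
This elementary identity also holds when different stations transmit and receive.

For the law (\ref{clock}), $s=\chi/c$ and $e^\phi=Hr/c$. Thus $d\phi/d\tau=H\beta_r$, where $\beta_r=dr/d\chi\approx v_r/c$ is the radial component of the station's four-velocity. For a single station,
\begin{equation}\label{exact}
y=\ln\frac{r_3}{r_1}=H\int_{\tau_1}^{\tau_3}\beta_r\,d\tau,
\qquad a_t=H\langle\beta_r\rangle ,
\end{equation}
where the brackets denote the average over the round trip.

Equation~(\ref{exact}) replaces (\ref{FAresult}) and involves no convention. {\it The shift is blue when the station recedes from the Galactic center, and the spacecraft enters only through the duration of the round trip.} A gravity assist cannot switch it on. Even a signal reflected many times gains only $\ln(r_{\rm final}/r_{\rm initial})$. Appendix~B of Ref.~\refcite{FA} found that the physical shift has no drift at first order when $r_1=r_3$, but attributed a further drift to the DSN calculation. By (\ref{obs}), the physical shift is what the DSN counts.

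The station clock also labels the data, so the DSN evaluates $D_0$ at $s=\tau$. Choose the unit and origin so that $\phi=0$ and $s=0$ at $\tau=0$. If $|\beta_r|\le\bar\beta$, then $|\phi|\le H\bar\beta|\tau|$, and integrating (\ref{phi}) bounds $|s-\tau|$. With $B=\sup|d\ln D_0/ds|$, the complete residual satisfies
\begin{equation}\label{tag}
|y|\le H\bar\beta\,(\tau_3-\tau_1)+\tfrac12BH\bar\beta\,\tau_3^2\,e^{H\bar\beta|\tau_3|}.
\end{equation}

The theory does have a directional signal, but it appears only in one-way links. For a clock on board, at light time $R$, the same argument gives
\begin{equation}\label{oneway}
y_{\rm one\mbox{-}way}=\ln\frac{r_{\rm station}}{r_{\rm craft}}\approx-HR\,\hat{\mathbf k}\cdot\hat{\mathbf r}.
\end{equation}
This is a signed dipole of amplitude $1.3\times10^{-15}$ per astronomical unit. It cancels between the two legs of a coherent link.

\subsection{Arbitrary light cones}

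To obtain an angular factor in a two-way link without changing the orbits, one must change the propagation of light. We now allow this. In this subsection and the appendices $c=1$, and $t$ is the barycentric time in which the ephemerides and data are labeled.

Let the DSN metric be static, with optical metric $\gamma$, so that its light rays obey $dt=|dx|$. Norms and covariant derivatives refer to $\gamma$, and $\varrho$ denotes its distance function. The Shapiro delay of the Sun is included in $\varrho$. Let the actual rays obey Fermat's principle\cite{Perlick} for
\begin{equation}\label{cone}
dt=f(t,x,dx),
\end{equation}
where $f$ is positively homogeneous of degree one in $dx$. We take $f$ to be $C^2$ near the rays, and the rays to vary smoothly with the reception time. No symmetry or field equation is assumed. The clock obeys (\ref{phi}).

On each leg let $x_a(t)$ and $x_b(t)$ be the paths of emitter and receiver. Put $L(t_a,t_b)=\varrho(x_a(t_a),x_b(t_b))$, and let $N=ds/dt$ at the transmitting station. We assume the following.
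\begin{itemize}
\item[(i)] Along the actual rays, with unit tangent $u$,
\begin{equation}\label{hyp}
|\partial f/\partial u-u|\le\epsilon,\qquad|\partial_tf|\le\mathcal H,\qquad|\nabla f|\le\mathcal H .
\end{equation}
Here $\nabla f$ is taken with $u$ parallel transported.
\item[(ii)] Each leg has optical length at most $R$. With $\varrho$ measured from either end of the leg, $\frac12\varrho^2$ is smooth along it and $\|{\rm Hess}\,\frac12\varrho^2-\gamma\|\le\kappa$.
\item[(iii)] The largest station speed and the largest spacecraft speed sum to at most $V$. Over the times between the actual and the modeled events, $L$ is $C^2$ and
\[
\sup|L_{aa}|+2\sup|L_{ab}|+\sup|L_{bb}|+\sup|d\ln N/dt|\le A,
\]
where subscripts on $L$ denote derivatives in $t_a$ and $t_b$.
\item[(iv)] Each of $\epsilon+\mathcal HR$, $\kappa$ and $V$ is at most $10^{-3}$.
\end{itemize}
The constant $A$ is essentially the largest line-of-sight acceleration. In flat space $\kappa=0$. For the Sun, \ref{rays} shows that $\kappa<10^{-3}$ at Pioneer distances, provided the rays pass no closer than 0.1 AU.

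{\it Under (i)--(iv), the residual at any reception event satisfies}
\begin{equation}\label{main}
\big|\,y-(\phi_3-\phi_1)\big|\le2\mathcal HR+(\epsilon+\mathcal HR)\,(2.03\,V+3.1\,AR).
\end{equation}
The proof is given in \ref{rays} and \ref{shift}. No terms have been dropped.

Two flat-space examples with $\phi=0$ show that the leading terms are sharp. For $f=(1-\mathcal Ht)|dx|$ and observers at rest, $V=A=0$ and Eq.~(\ref{leg}) gives $y=2\mathcal HR$. This is equality in (\ref{main}). For $f=(1-\epsilon)|dx|$, a station at rest and a spacecraft receding at speed $V$, we have $\mathcal H=A=0$ and
\begin{equation}\label{example}
y=\ln\frac{1+V}{1-V}-\ln\frac{1+(1-\epsilon)V}{1-(1-\epsilon)V}\ge2\epsilon V .
\end{equation}
The coefficient 2.03 therefore cannot be lowered below 2.

Suppose that the light cone has its standard form at some event. Let $t_*$ bound the time plus the distance separating that event from the signals. We say that a mechanism has {\it rate} $\mathcal H$ if (\ref{hyp}) holds with $\epsilon=\mathcal Ht_*$ and if $|\phi_3-\phi_1|\le\mathcal H(t_3-t_1)$. Since $t_3-t_1\le2(1+\epsilon)R$, Eq.~(\ref{main}) gives
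\begin{equation}\label{Theta}
|y|\le\mathcal H\Theta,\qquad\Theta=4.002\,R+(t_*+R)(2.03\,V+3.1\,AR).
\end{equation}
The anomaly requires $\mathcal H$ to be multiplied by the duration of the mission. In (\ref{Theta}), such a long time appears only with the small factors $V$ and $AR$.

This class contains a light speed that drifts at the Hubble rate.\cite{Ranada} It contains the light-time law of Ref.~\refcite{Kopeikin}, for which $f=|dx|/(1+Ht)$. It also contains
\begin{equation}
f=|dx|-Ht\,|dx\cdot\hat{\mathbf r}|,
\end{equation}
with constant $\hat{\mathbf r}$, on rays not perpendicular to $\hat{\mathbf r}$. For stationary observers a distance $R$ apart, Eq.~(\ref{leg}) then gives $y=2HR\,|\hat{\mathbf k}\cdot\hat{\mathbf r}|$. This is precisely the blueshifted residual proposed in Ref.~\refcite{FA}. That residual can therefore be realized by deforming the light cones, but it remains subject to (\ref{Theta}).

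\subsection{Predictions for Pioneer 10 and Pioneer 11}

Table~\ref{tab} evaluates the bounds for the 1987--1998 arc of Pioneer 10, and for Pioneer 11 in 1977--1985 away from the close approach to Saturn. The inputs are rounded up from published distances and orbital elements.\cite{Nieto} The station speed is below 31 km s$^{-1}$, and the spacecraft speeds are below 13.2 and 18 km s$^{-1}$, respectively.

We take $cA=0.04$ m s$^{-2}$. This covers the station's rotation (0.028 m s$^{-2}$), the Earth's orbit (0.006 m s$^{-2}$) and the turning of the line of sight (0.004 m s$^{-2}$). Correspondingly, $B\le2.7\times10^{-10}$ s$^{-1}$. We take $t_*=10^9$ s and $|\tau|\le10^9$ s, so that the reference epoch may lie anywhere in the two missions. Finally, $\bar\beta=2\times10^{-4}$ covers the Earth's motion together with the Sun's radial speed of about 11 km s$^{-1}$.\cite{Schonrich}

\begin{table}[h]
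\tbl{Inputs and upper bounds, from Eqs.~(\ref{exact}), (\ref{tag}) and (\ref{Theta}).}
{\begin{tabular}{@{}lcc@{}} \toprule
 & Pioneer 10 & Pioneer 11\\ \colrule
$R$ (s) & $3.6\times10^4$ & $1.0\times10^4$\\
$V$ & $1.5\times10^{-4}$ & $1.7\times10^{-4}$\\
$\Theta$ (s) & $4.7\times10^5$ & $3.9\times10^5$\\
$|y|$, any mechanism of rate $H$ & $1.3\times10^{-12}$ & $1.1\times10^{-12}$\\
$|y|$, inertial centers, clock term & $3.9\times10^{-17}$ & $1.1\times10^{-17}$\\
$|y|$, inertial centers, with time labels & $7.3\times10^{-14}$ & $7.3\times10^{-14}$\\ \botrule
\end{tabular}\label{tab}}
\end{table}

For Pioneer 10 we use $a_P=7.84\times10^{-10}$ m s$^{-2}$, the value adopted in Ref.~\refcite{FA}. Over the $3.64\times10^8$ s of the arc, it changes $y$ by $1.90\times10^{-9}$. A mechanism of rate $\mathcal H$ changes $y$ by at most $2\mathcal H\Theta$. At $\mathcal H=H$ this is less than 0.14\% of the reported drift, and reproducing the drift requires
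\begin{equation}
\mathcal H>750\,H .
\end{equation}
The theory of inertial centers supplies less than $10^{-4}$ of the drift.

A threshold of this kind cannot be raised indefinitely. For $f=(1-\mathcal Ht)|dx|$, a fixed station and a recession speed $w$, one finds $y\approx2\mathcal H(R+wt/c)$ with $dR/dt=w/c$. Hence $a\approx2\mathcal Hw$, which equals $a_P$ for $w=12.5$ km s$^{-1}$ and $\mathcal H\approx1.2\times10^4H$.

For Pioneer 11, Ref.~\refcite{Nieto} lists $0.69\pm1.48$ at 5.80 AU and $8.15\pm0.75$ at 16.83 AU, in units of $10^{-10}$ m s$^{-2}$. The reported onset is thus a step of $(7.5\pm1.7)\times10^{-10}$ m s$^{-2}$. By (\ref{resid}), the mean apparent acceleration over a window of length $\Delta$ obeys
\begin{equation}
|\bar a|\le c\,\sup|y|/\Delta .
\end{equation}
Between any two windows of at least 180 days, a mechanism of rate $H$ can change $\bar a$ by at most $4.1\times10^{-11}$ m s$^{-2}$. This is less than 6\% of the step. For the theory of inertial centers the limit is 0.4\%.

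One may ask whether orbit fitting could amplify such residuals. Consider a linearized least-squares fit with design matrix $J$ and weight matrix $\mathsf w$, including any number of state and maneuver parameters. A velocity residual $\mathsf v=cy/2$ shifts the parameters by $(J^T\mathsf wJ)^{-1}J^T\mathsf w\mathsf v$. By the Cauchy--Schwarz inequality, the fitted acceleration shifts by at most
\begin{equation}
\sigma_a\,(\mathsf v^T\mathsf w\mathsf v)^{1/2},
\end{equation}
where $\sigma_a$ is its formal error. For Pioneer 10 at rate $H$, every entry of $\mathsf v$ is below 0.19 mm s$^{-1}$. As an illustration, $2\times10^4$ points weighted at 1 mm s$^{-1}$, with $\sigma_a=10^{-12}$ m s$^{-2}$, would allow a shift of less than 4\% of $a_P$.

\section{Conclusions}

The sign ambiguity of Ref.~\refcite{FA} belongs to a family of conventions, none of which enters the Doppler count. The exact prediction of the theory of inertial centers is (\ref{exact}), and it contains no onset. A test of the theory's directional signal would need a clock on board, as described by (\ref{oneway}).

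Equation~(\ref{main}) shows that the failure is not particular to this theory. No combination of clock drift and light-cone deformation of rate $H$ reproduces the Pioneer drift or its onset. The inequality holds for any paths satisfying (ii)--(iv), so it can also be applied to the actual paths of a theory that modifies the dynamics. All but a small part of the anomaly must then be the ordinary Doppler signature of changed motion.

The bound does not constrain that motion, which includes any displacement of the bodies relative to the time labels. It also omits dispersion and the effect of moving planets on the rays. We have not refitted the tracking data, and we offer no new cause for the onset. Thermal recoil and solar radiation pressure\cite{Thermal,Extended} are real forces, and our results leave those explanations intact.

\appendix

\section{Ray estimates}\label{rays}

The rays of (\ref{cone}) are the extremals of $\int\omega\,[f(t,x,x')-t']\,d\ell$, where the multiplier $\omega$ is the coordinate frequency. Let $\ell$ be optical arc length, let a prime denote the covariant derivative along the ray, and put $u=x'$ and $p=\partial f/\partial u$. The Euler--Lagrange equations are $t'=f$, $\omega'=-\omega\,\partial_tf$ and $(\omega p)'=\omega\nabla f$. Hence
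\begin{equation}\label{EL}
(\ln\omega)'=-\partial_tf,\qquad p'=\nabla f+p\,\partial_tf .
\end{equation}
Homogeneity gives $f=p\cdot u$. With (\ref{hyp}), we obtain
\begin{equation}\label{basic}
|p-u|\le\epsilon,\qquad|t'-1|\le\epsilon,\qquad|p'|\le(2+\epsilon)\mathcal H .
\end{equation}
Write $\delta=\epsilon+\mathcal HR\le10^{-3}$.

We compare $p$ with the direction of the undeformed ray joining the same points. Measure $\ell$ and $\varrho$ from the emission point, and define
\[
n={\rm grad}\,\varrho,\qquad W=\varrho\,n={\rm grad}\,\tfrac12\varrho^2,\qquad E={\rm Hess}\,\tfrac12\varrho^2-{\rm id}.
\]
Then $W'=u+Eu$. Also $EW=0$, because the integral curves of $n$ are unit-speed geodesics. The vector $Y=W-\ell p$ vanishes at $\ell=0$ and satisfies
\begin{equation}
Y'=(u-p)+E\,(u-p-Y/\ell)-\ell p' .
\end{equation}
Let $z=\sup|Y|/\ell$, which is finite since $Y/\ell\to u-p$ as $\ell\to0$. Integrating, and using (ii) and (\ref{basic}), we find
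\begin{equation}
z\le\epsilon+\kappa(\epsilon+z)+(1+\epsilon/2)\,\mathcal HR .
\end{equation}
By (iv), $z\le(1.001/0.999)\,\delta\le1.003\,\delta$.

It follows that $|W/\ell-u|\le z+\epsilon\le2.003\,\delta$. For a nonzero vector $X$ and a unit vector $u$, the triangle inequality gives $|X/|X|-u|\le2|X-u|$. Thus $|n-u|\le4.006\,\delta$, and
\begin{equation}
1\ge\varrho'=n\cdot u=1-\tfrac12|n-u|^2\ge1-0.0081\,\delta .
\end{equation}
Integration gives $0\le1-\varrho/\ell\le0.0081\,\delta$. Since $n-p=Y/\ell+(1-\varrho/\ell)\,n$, we have $|n-p|\le1.012\,\delta$ at the reception point.

The same argument applies to the reversed curve, with $(u,p)$ replaced by $(-u,-p)$. Let $n_a$ and $n_b$ be the forward unit tangents, at its two ends, of the $\gamma$-geodesic joining the endpoints of the ray. We have shown that
\begin{equation}\label{dir}
|p_a-n_a|\le1.012\,\delta,\qquad|p_b-n_b|\le1.012\,\delta .
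\end{equation}
Moreover, $|t_b-t_a-\ell|\le\epsilon\ell$ for the whole leg, so
\begin{equation}\label{time}
|t_b-t_a-L(t_a,t_b)|\le1.01\,\delta R .
\end{equation}

It remains to estimate $\kappa$ for the Sun. Along a $\gamma$-geodesic with tidal operator $K$, the Riccati equation for the distance function reads
\[
\frac{d}{d\varrho}(\varrho E)=-E^2-\varrho^2K,\qquad E(0)=0 .
\]
With $Q=R\int\|K\|\,d\varrho$, integration gives $\sup\|E\|\le Q+\sup\|E\|^2$ on every initial segment. If $Q<1/4$, continuity then implies $\|E\|\le2Q$, and hence $\|E\|\le Q+4Q^2$.

At heliocentric distance $d$, the weak-field optical metric is $(1+4m/d)\,\delta_{ij}$, with $m=GM_\odot/c^3=4.93\times10^{-6}$ s. Its sectional curvatures lie between $-2m/d^3$ and $4m/d^3$. A path with closest approach $b$ therefore has $Q\le8mR/b^2$ to leading order in $m/b$. For $b\ge0.1$ AU and $R\le3.6\times10^4$ s, this gives $\kappa<6\times10^{-4}$.

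\section{DSN frequency shift for a deformed light cone}\label{shift}

The action in \ref{rays} vanishes on every ray. Varying it through the family of signals leaves only the boundary term, so $\omega\,(dt-p\cdot dx)$ is equal at the two ends of a leg. If $v_a$ and $v_b$ are the endpoint velocities, (\ref{EL}) gives
\begin{equation}\label{leg}
\ln\frac{dt_a}{dt_b}=-\int\partial_tf\,d\ell+\ln\frac{1-p_b\cdot v_b}{1-p_a\cdot v_a}.
\end{equation}
This is the redshift formula of Ref.~\refcite{Hasse} in our variables. In the DSN model $t_b-t_a=L(t_a,t_b)$, and the corresponding expression is
\begin{equation}\label{leg0}
\ln\frac{1-L_b}{1+L_a},\qquad L_a=-n_a\cdot v_a,\quad L_b=n_b\cdot v_b ,
\end{equation}
evaluated at the modeled times. By (\ref{obs}) and (\ref{phi}),
\begin{equation}\label{total}
\ln D=\phi_3-\phi_1+\ln\frac{N(t_1)}{N(t_3)}+\ln\frac{dt_1}{dt_2}+\ln\frac{dt_2}{dt_3}.
\end{equation}
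The expression for $\ln D_0$ has the same form, with $\phi=0$ and with modeled times $t_1^0$, $t_2^0$, $t_3$. The factor $N(t_3)$ cancels in $y$.

We first compare the times. The function $t_b-t_a-L$ vanishes at the modeled times and obeys (\ref{time}) at the actual times. Also $|L_a|,|L_b|\le V$. On the downlink and uplink, respectively, the mean value theorem gives
\begin{eqnarray}
(1-V)\,|t_2-t_2^0|&\le&1.01\,\delta R,\nonumber\\
(1-V)\,|t_1-t_1^0|&\le&1.01\,\delta R+(1+V)\,|t_2-t_2^0| .\nonumber
\end{eqnarray}
Therefore
\begin{equation}\label{times}
|t_2-t_2^0|\le1.02\,\delta R,\qquad|t_1-t_1^0|\le2.03\,\delta R .
\end{equation}

Each of the factors $1-p\cdot v$, $1+L_a$ and $1-L_b$ is at least $1-1.001\times10^{-3}$. On this range the logarithm has Lipschitz constant below 1.002. We now pass from $\ln D-(\phi_3-\phi_1)$ to $\ln D_0$ in three steps.

First, drop the integrals in (\ref{leg}). By (\ref{hyp}), the two legs contribute at most $2\mathcal HR$.

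Second, replace $p$ by $n$ at the four endpoints. The four speeds sum to at most $2V$, so by (\ref{dir}) the change is at most
\[
1.002\times1.012\,\delta\times2V\le2.03\,\delta V .
\]
Each leg is now given by (\ref{leg0}), evaluated at the actual times.

Third, move the times to their modeled values. By (iii), the changes in $L_a$ and $L_b$ on a leg, together with the change in $\ln N(t_1)$ on the uplink, total at most $A$ times the larger time shift on that leg. By (\ref{times}), this step costs at most
\[
1.002\,A\,(1.02+2.03)\,\delta R\le3.1\,\delta AR .
\]
Adding the three contributions and substituting $\delta=\epsilon+\mathcal HR$ proves (\ref{main}). The argument never requires the transmitting and receiving stations to coincide, so it also covers three-way tracking.

\end{document}
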